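\documentclass{amsart}

\usepackage{amssymb}

\newtheorem*{introthmA}{Theorem A}
\newtheorem*{introthmB}{Theorem B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}

\begin{document}

\title{Line bundles on general toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete toric threefolds whose fan has a prescribed
combinatorial type and rays in general position. Ford conjectured in
1995 that such a threefold has no nontrivial line bundle if none of its
maximal cones is simplicial. We show that this is true for fans with at
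most $27$ rays and false for a fan with $28$ rays, and we give the sharp
bound for the Picard number. We also determine the combinatorial types
that have projective, or divisorial, general members, and those for which
a general member maps nontrivially to a divisorial variety. The criteria
are stated in terms of the rigidity of the graph of the fan.
\end{abstract}

\maketitle

\section*{Introduction}

How much of the geometry of a toric variety is determined by the
combinatorial type of its fan? For complete simplicial fans, the type
determines the Picard number and all Betti numbers. Without
simpliciality this fails already in dimension three, as McConnell
\cite{Mc} and Eikelberg \cite{Ei} have shown. The best known example is
the fan over the faces of a cube. It defines a projective variety, but
after moving one ray every line bundle becomes trivial, see
\cite[pp.~25--26]{Fu}.

The rays of a complete fan in $\RR^{3}$ can be moved slightly, and
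independently of each other, without changing the type. So it makes
sense to ask what happens for a general position of the rays. This
question was studied by Ford \cite{Fo}, who gave an algorithm producing
upper bounds for the Picard number. He conjectured the following
\cite[Conjecture~4.3]{Fo}: {\it If no maximal cone of a complete fan in
$\RR^{3}$ is simplicial, then after a general small displacement of the
rays every support function is linear.\/} In other words, the general
toric threefold of such a type should have Picard number zero.

Our first result settles this conjecture, see Theorem~\ref{ford}. By the
{\it graph\/} of a fan we mean the graph whose vertices are the rays and
whose edges are the two-dimensional cones.

\begin{introthmA}
Consider a complete fan in $\RR^{3}$ with $n$ rays and without
simplicial maximal cones. Let $\rho$ be the Picard number of a general
toric threefold of the same type. Then
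$$ \rho = 0 \qquad \text{or} \qquad n \ge 13\rho + 15, $$
and $n = 13\rho+15$ occurs for every $\rho \ge 1$. Thus Ford's conjecture
holds for $n \le 27$ and fails for $n = 28$. It holds for arbitrary $n$
if the graph of the fan has at most three cycles of length three.
\end{introthmA}

Next we ask when a general toric threefold has many line bundles. By
Steinitz's theorem, every type has projective members, but these may all
be special, as for the cube. Besides projectivity we consider the weaker
condition of Borelli \cite{Bo}: a variety is {\it divisorial\/} if it is
covered by affine complements of effective Cartier divisors. A graph is
called {\it redundantly rigid\/} if its generic bar frameworks in the
plane are rigid and stay so when any one bar is removed. This can be
decided by counting edges in subgraphs. We prove, see
Theorems~\ref{projective} and~\ref{maps}:

\begin{introthmB}
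Let $G$ be the graph of a complete fan in $\RR^{3}$.
\begin{enumerate}
\item If $G$ is redundantly rigid, then a nonempty open set of fans of
  this type is projective. Otherwise, no general toric threefold of this
  type is divisorial.
\item If $G$ has a $3$-connected redundantly rigid subgraph, then a
  nonempty open set of fans of this type refines projective fans.
  Otherwise, every morphism from a general toric threefold of this type
  to a divisorial variety is constant.
\end{enumerate}
\end{introthmB}

In particular, one consequence of Ford's conjecture is true without
restriction: a general complete toric threefold without simplicial
maximal cones is never projective.

Sections~\ref{sec:fans} and~\ref{sec:stresses} set up the dictionary
between fans and frameworks. Its ingredients are classical. The
correspondence between piecewise linear functions and stresses is due to
Maxwell \cite{Ma}, see also \cite{CW}, and generic stresses are counted
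by the theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{La}.
Together they give a combinatorial expression for the general Picard
number. An equivalent count is contained in Whiteley's work on liftings
of generic pictures \cite{Wh}.

In Section~\ref{sec:clusters} we examine how the redundantly rigid parts
of a graph are arranged on the sphere. This yields the obstructions in
both theorems. In Section~\ref{sec:lifts} we construct convex polytopes
whose vertices lie on general rays. Here we rely on the inductive
description of redundantly rigid graphs by Jackson and Jord\'an
\cite{JJ}. Theorems~A and~B are proved in Sections~\ref{sec:ford}
and~\ref{sec:proj}, and Section~\ref{sec:problem} contains a question
about special positions of the rays.

\section{Fans and their graphs}\label{sec:fans}

Varieties are defined over $\CC$, and we use \cite{Fu} as a reference for
toric geometry. Fans consist of strictly convex polyhedral cones, which
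need not be rational. Graphs are finite and simple, and plane graphs are
drawn on the sphere.

Intersecting a complete fan in $\RR^{3}$ with the unit sphere gives a
plane drawing of its graph. Every face is bounded by a cycle, and two
distinct closed faces are disjoint or meet in one vertex or in one edge.
These properties characterize the $3$-connected plane graphs, which we
call {\it polyhedral\/}. The faces of a polyhedral graph do not depend on
the drawing. So the type of the fan is the same thing as its graph. We
write $v \in f$ if the vertex $v$ lies on the boundary of the face $f$.

Let $G = (V,E)$ be a polyhedral graph. A {\it configuration\/} is a
family $p = (p_{v})_{v \in V}$ of nonzero vectors of $\RR^{3}$.

\begin{definition}
A configuration $p$ is a {\it realization\/} of $G$ if there is a
complete fan $\Delta(p)$ such that $v \mapsto \RR_{\ge 0}\, p_{v}$ is an
isomorphism from $G$ to the graph of $\Delta(p)$.
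\end{definition}

The realizations form an open subset $R(G)$ of $(\RR^{3})^{V}$. Indeed,
under a small displacement of the vertices, a geodesic drawing stays
plane and a strictly convex spherical polygon stays strictly convex. For
a rational realization $p$, let $X(p)$ be the toric threefold of
$\Delta(p)$ with respect to a lattice spanning $\QQ^{3}$. All our
statements hold for any choice of this lattice.

\begin{definition}
For a configuration $p$, let $S(G,p)$ be the vector space of all families
$m = (m_{f})$ of linear forms on $\RR^{3}$, indexed by the faces of $G$,
such that for each vertex $v$ the value
$$ m(v) := m_{f}(p_{v}) $$
is the same for all faces $f$ with $v \in f$. We call $m$ {\it strictly
convex\/} if $m(v) > 0$ for all $v$, and $m_{f}(p_{v}) < m(v)$ whenever
$v \notin f$.
\end{definition}

If $p$ is a realization, then $S(G,p)$ is the space of support functions
on $\Delta(p)$, and the constant families are the linear ones. If
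moreover $p$ is rational, then the Picard group of $X(p)$ is free of rank
$\dim S(G,p) - 3$, see \cite[Section~3.4]{Fu}. We need one criterion for
projectivity and one obstruction to divisoriality.

\begin{lemma}\label{polytope}
Let $p$ be a configuration such that $S(G,p)$ has a strictly convex
element. Then $p$ is a realization of $G$, and $\Delta(p)$ is the fan
over the faces of a convex polytope. If $p$ is rational, then $X(p)$ is
projective.
\end{lemma}

\begin{proof}
Let $m$ be strictly convex, put $q_{v} := p_{v}/m(v)$, and let $P$ be the
convex hull of the $q_{v}$. The equation $m_{f} = 1$ defines a proper
face $P_{f}$ of $P$, which contains $q_{v}$ precisely if $v \in f$. Every
vertex and every edge of $G$ is an intersection of closed faces. Hence
the $q_{v}$ are distinct vertices of $P$, and the edges of $G$ give edges
of $P$.

It follows that $P$ has dimension three and that $P_{f}$ is a polygon
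whose edges are those of $f$. Each edge of $P_{f}$ lies in a second
polygon $P_{g}$. Since any two facets of $P$ are linked by a chain of
adjacent facets, there are no facets besides the $P_{f}$. Thus $P$ is
given by the inequalities $m_{f} \le 1$. So the origin is an interior
point, and the fan over the faces of $P$ has graph $G$.

If $p$ is rational, then $S(G,p)$ is defined over $\QQ$, and we may take
$m$ rational. Then a multiple of $m$ defines an ample divisor.
\end{proof}

\begin{lemma}\label{notdivisorial}
Let $p$ be a rational realization. Suppose there are faces $f \ne g$ with
$m_{f} = m_{g}$ for all $m \in S(G,p)$. Then $X(p)$ is not divisorial.
\end{lemma}

\begin{proof}
By a result of A'Campo-Neuen and Hausen \cite[Section~1]{AH}, a
divisorial toric variety is covered by affine complements of
{\it invariant\/} effective Cartier divisors. Assume that $X(p)$ is
divisorial, and let $D$ be such a divisor missing the fixed point of the
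affine chart $U_{f}$. An invariant affine open set containing this point
equals $U_{f}$. So $U_{f}$ is the complement of $D$. The support function
$m$ of $D$ satisfies $m_{f} = 0$, and hence $m_{g} = 0$. Thus $D$ misses
$U_{g}$, which gives the contradiction $U_{g} \subset U_{f}$.
\end{proof}

\section{Stresses}\label{sec:stresses}

A support function is determined, up to a linear function, by the amounts
by which it bends along the two-dimensional cones. In this section we
describe these data and recall the facts from rigidity theory that we
use.

\begin{definition}
Let $H$ be any graph and $p$ a configuration on its vertices. A
{\it stress\/} is a function $\omega \colon E(H) \to \RR$ such that for
every vertex $v$ we have
$$ \sum_{uv \in E(H)} \omega_{uv} \det(p_{u}, p_{v}, \,\cdot\,) = 0 . $$
We denote the space of stresses by $\Omega(H,p)$, and put
$r(H,p) := \vert E(H) \vert - \dim \Omega(H,p)$.
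\end{definition}

Extension by zero makes a stress on a subgraph into a stress on the whole
graph. The following is Maxwell's correspondence.

\begin{lemma}\label{maxwell}
Let $G$ be polyhedral, and let $p$ be a configuration such that $p_{u}$
and $p_{v}$ are linearly independent for every edge $uv$. Then there is a
surjective linear map $S(G,p) \to \Omega(G,p)$, $m \mapsto \omega$, whose
kernel consists of the constant families. It is given by
\begin{equation}\label{bend}
m_{f} - m_{g} = \omega_{uv} \det(p_{u},p_{v},\,\cdot\,),
\end{equation}
where $f$ lies to the left and $g$ to the right of the edge directed from
$u$ to $v$.
\end{lemma}

\begin{proof}
The form $m_{f} - m_{g}$ vanishes on $p_{u}$ and $p_{v}$. So \eqref{bend}
defines a number $\omega_{uv}$, and this number does not change if the
edge is reversed. The sum of the left sides of \eqref{bend} over the
edges directed to $v$ telescopes. Hence $\omega$ is a stress. It vanishes
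precisely if $m$ is constant.

Conversely, given a stress, the right sides of \eqref{bend} form a
$1$-cocycle on the dual cell decomposition of the sphere. This cocycle is
the coboundary of a family $(m_{f})$. By \eqref{bend}, consecutive faces
at $v$ give the same value on $p_{v}$, so the family lies in $S(G,p)$.
\end{proof}

To compare with the usual notion, choose coordinates in which
$p_{v} = t_{v} \cdot (q_{v},1)$ with $t_{v} \ne 0$ and
$q_{v} \in \RR^{2}$. Then $\omega$ is a stress if and only if
$$ \sum_{uv \in E(H)} t_{u}t_{v}\,\omega_{uv}\,(q_{u}-q_{v}) = 0 $$
holds for all $v$. Thus $r(H,p)$ is the rank of the rigidity matrix of
the plane framework $(H,q)$. We set
$$ r(H) := \max_{p}\, r(H,p), \qquad
   \rho(H) := \vert E(H) \vert - r(H). $$

\begin{theorem}[\cite{PG}, \cite{La}]\label{laman}
The number $r(H)$ is the largest size of a set of edges of $H$ each of
whose nonempty subsets $E'$ satisfies
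$\vert E' \vert \le 2 \vert V(E') \vert - 3$.
\end{theorem}

A graph $H$ with at least two vertices is {\it rigid\/} if
$r(H) = 2\vert V(H) \vert - 3$. It is {\it redundantly rigid\/} if it is
rigid and remains so after deleting any one edge. A {\it circuit\/} is a
graph with $\rho > 0$ all of whose proper subgraphs have $\rho = 0$. Every
edge of a redundantly rigid graph lies in a circuit. The following
consequences of Theorem~\ref{laman} are standard, see
\cite[Section~2]{JJ}.

\begin{remark}\label{standard}
\begin{enumerate}
\item A rigid graph with at least three vertices is $2$-connected.
\item The union of two rigid graphs with at least two common vertices is
  rigid. In particular, triangulations of the sphere are rigid.
\item A circuit $C$ has $2\vert V(C) \vert - 2$ edges and is redundantly
  rigid.
\end{enumerate}
\end{remark}

\begin{definition}\label{general}
A configuration $p$ on a polyhedral graph $G$ is {\it general\/} if any
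three of the $p_{v}$ are linearly independent and $r(H,p) = r(H)$ holds
for every subgraph $H$ of $G$.
\end{definition}

The general configurations form a nonempty Zariski open set. So every
nonempty open subset of $R(G)$ contains general rational realizations.

\begin{proposition}\label{picard}
Let $p$ be a realization of $G = (V,E)$. Then
$\dim S(G,p) \ge 3 + \rho(G)$, with equality if $p$ is general. For
general rational $p$, the threefold $X(p)$ has Picard number $\rho(G)$
and Betti numbers
$$ b_{2} = \rho(G), \qquad b_{3} = 2\vert V \vert - 3 - r(G), \qquad
   b_{4} = \vert V \vert - 3 . $$
\end{proposition}

\begin{proof}
The statements on $S(G,p)$ and the Picard number follow from
Lemma~\ref{maxwell}. For every complete toric threefold we have
$b_{1} = b_{5} = 0$ and $b_{4} = \vert V \vert - 3$, the Picard number is
$b_{2}$, and the Euler characteristic is the number
$\vert E \vert - \vert V \vert + 2$ of maximal cones, see \cite{Mc} and
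\cite[Sections~3.2 and~3.4]{Fu}. Solving for $b_{3}$ gives the assertion.
\end{proof}

\section{Clusters}\label{sec:clusters}

For a general configuration, all stresses come from the redundantly rigid
subgraphs. Here we look at the position of these subgraphs on the sphere.
Fix a polyhedral graph $G$.

\begin{definition}
A {\it cluster\/} of $G$ is a maximal redundantly rigid subgraph.
\end{definition}

Clusters are $2$-connected. Hence the faces of a cluster are open discs
bounded by cycles.

\begin{lemma}\label{decomposition}
Let $H_{1}, \ldots, H_{s}$ be the clusters of $G$.
\begin{enumerate}
\item For $i \ne j$, the graphs $H_{i}$ and $H_{j}$ share at most one
  vertex. Apart from this vertex, $H_{j}$ lies in a single face of
  $H_{i}$.
\item For general $p$, the space $\Omega(G,p)$ is the direct sum of the
  $\Omega(H_{i},p)$. In particular,
  $\rho(G) = \rho(H_{1}) + \ldots + \rho(H_{s})$.
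\end{enumerate}
\end{lemma}

\begin{proof}
If $H_{i}$ and $H_{j}$ had two common vertices, their union would be
redundantly rigid by Remark~\ref{standard}~(2). This contradicts
maximality. Since $H_{j}$ is $2$-connected, the subset
$H_{j} \setminus H_{i}$ of the sphere is connected, and (1) follows.

The space $\Omega(G,p)$ is spanned by its nonzero elements of minimal
support. For general $p$, such a support is a circuit, and hence lies in
a cluster. The sum is direct because distinct clusters have no common
edge.
\end{proof}

We call an open disc bounded by a cycle of length three a
{\it triangle\/}. The first consequence of the lemma is that stresses
force triangles.

\begin{proposition}\label{triangles}
Suppose $\rho(G) > 0$, and let $H$ be the union of the clusters of $G$.
Then $H$ has at least $\rho(G) + 3$ vertices, and at least $2\rho(G) + 2$
faces of $H$ are triangles.
\end{proposition}

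\begin{proof}
Let $k$ be the number of vertices of $H$. The planar graph $H$ is a
subgraph of a triangulation $T$ of the sphere with $k$ vertices. As $T$
is rigid, we obtain
$$ \rho(G) = \rho(H) \le \rho(T) = (3k-6) - (2k-3) = k-3 . $$

For the second assertion, we show by induction on $s \ge 1$ that the
union of any $s$ clusters $H_{1}, \ldots, H_{s}$ has at least
$2 + 2\sum \rho(H_{i})$ triangular faces. Consider first a single cluster
with $k$ vertices, $e$ edges and $t$ triangular faces. It has $e-k+2$
faces, so $2e \ge 4(e-k+2) - t$. This means
$$ t \ge 2(e-2k+3) + 2 = 2\rho(H_{1}) + 2 . $$

Now let $s \ge 2$. Choose one of the clusters $H_{j}$ and a face $D$ of
$H_{j}$ such that the closure $\overline{D}$ contains as many of the
other $s-1$ clusters as possible. We claim that it contains all of them.
Otherwise some $H_{i}$ lies in the closure of a different face of
$H_{j}$. Then $(H_{j} \cup D) \setminus H_{i}$ is connected and contains
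$D$. So one closed face of $H_{i}$ contains both $H_{j}$ and
$\overline{D}$. This contradicts the choice of $H_{j}$ and $D$.

Let $H'$ be the union of the $H_{i}$ with $i \ne j$, and let $B$ be the
open disc complementary to $\overline{D}$. Then $B$ is disjoint from
$H'$, and $H_{j}$ lies in $\overline{B}$. Consequently, every face of
$H_{j}$ other than $D$ is a face of $H' \cup H_{j}$. So is every face of
$H'$ other than the one containing $B$. Thus $H' \cup H_{j}$ has at least
$$ \bigl(2\rho(H_{j}) + 1\bigr)
   + \Bigl(2\sum_{i \ne j}\rho(H_{i}) + 1\Bigr) $$
triangular faces.
\end{proof}

The second consequence is that general support functions cannot tell all
faces apart unless $G$ itself is a cluster. For arbitrary incidence
structures, coincidences of this kind are described by a counting
condition in \cite{Wh}. On the sphere there is a direct argument.

\begin{proposition}\label{coincide}
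Suppose that $G$ is not redundantly rigid, and let $p$ be general. Then
there are faces $f \ne g$ of $G$ with $m_{f} = m_{g}$ for all
$m \in S(G,p)$.
\end{proposition}

\begin{proof}
If some edge lies in no cluster, then all stresses vanish on it by
Lemma~\ref{decomposition}~(2). By \eqref{bend}, the two adjacent faces
are as required.

Otherwise the edges are partitioned into at least two clusters. Since $G$
is connected, some vertex $v$ belongs to more than one cluster. Let
$H_{i}$ and $H_{j}$ be distinct clusters containing $v$. A face of
$H_{i}$ has at most one angle at $v$. Hence, by
Lemma~\ref{decomposition}~(1), all edges of $H_{j}$ at $v$ lie between
two consecutive edges of $H_{i}$. So the clusters induce a noncrossing
partition of the cyclically ordered set of edges at $v$.

Every noncrossing partition has a block consisting of consecutive
elements. Let $H_{j}$ be the cluster of such a block, and let $f$ and $g$
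be the faces of $G$ immediately before and after the block. They are
distinct, since the block does not contain all edges at $v$. Let
$m \in S(G,p)$ have stress $\omega$. Adding the equations \eqref{bend}
along the block gives
$$ m_{f} - m_{g} =
   \pm \sum_{uv \in E(H_{j})} \omega_{uv} \det(p_{u},p_{v},\,\cdot\,) . $$
By Lemma~\ref{decomposition}~(2), the restriction of $\omega$ to $H_{j}$
is a stress. Thus the right side is zero.
\end{proof}

\section{Convex lifts}\label{sec:lifts}

In this section we show that a redundantly rigid polyhedral graph is the
graph of a convex polytope whose vertices lie on general rays.

A {\it $1$-extension\/} of a graph subdivides an edge $xy$ by a new
vertex $w$ and joins $w$ to a vertex $z \ne x,y$. We use the following
result of Jackson and Jord\'an, see \cite[Theorems~3.2 and~6.15]{JJ}:

\begin{theorem}\label{jj}
A graph is $3$-connected and redundantly rigid if and only if it can be
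obtained from the complete graph $K_{4}$ by a sequence of edge additions
and $1$-extensions.
\end{theorem}

We carry convexity along such a sequence. In a $1$-extension, the new
vertex is first placed on the subdivided edge and then moved off it. This
device is familiar from rigidity theory; for instance, Connelly \cite{Co}
applies it to stress matrices.

\begin{proposition}\label{lift}
Let $G = (V,E)$ be a redundantly rigid polyhedral graph. Then there is a
nonempty open set of configurations $p$ for which $S(G,p)$ has a strictly
convex element.
\end{proposition}

\begin{proof}
Call a configuration $p$ {\it regular\/} if $r(G,p) = 2\vert V \vert - 3$
and the two vectors of each edge are linearly independent. This is an
open condition, because $2\vert V \vert - 3$ is the largest possible
rank. By Lemma~\ref{maxwell}, the space $S(G,p)$ has the same dimension
for all regular $p$. Being the kernel of a matrix that depends
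continuously on $p$, it varies continuously on the regular
configurations. So it suffices to find one regular $p$ with a strictly
convex $m \in S(G,p)$.

We use induction on the number of edges. For $K_{4}$, take the vertices
of a tetrahedron with the origin in its interior. Here $S(G,p)$ has
dimension four, so $r(G,p) = 5$ as required.

For $G \ne K_{4}$, Theorem~\ref{jj} provides a $3$-connected redundantly
rigid graph $G'$ from which $G$ arises by adding an edge $wz$, or by a
$1$-extension as above. In both cases we get a plane drawing of $G'$ by
erasing $wz$ from $G$. This merges the two faces $f_{1}, f_{2}$ adjacent
to $wz$ into one face $f'$ of $G'$. By induction, there are a regular
configuration $p'$ on $G'$ and a strictly convex $m' \in S(G',p')$.

Define a configuration $p$ on $G$ by $p := p'$ in the first case, and by
extending $p'$ with $p_{w} := p_{x} + p_{y}$ in the second case.
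Assigning the form of $f'$ to both $f_{1}$ and $f_{2}$ identifies
$S(G',p')$ with the subspace of $S(G,p)$ on which
$$ \delta := m_{f_{1}} - m_{f_{2}} $$
vanishes. Let $m^{0} \in S(G,p)$ correspond to $m'$.

The element $m^{0}$ satisfies all inequalities required for strict
convexity, except those in which the face is one of $f_{1}, f_{2}$ and
the vertex belongs to the other one. For the new vertex $w$ of a
$1$-extension, note here that only the two faces of $G'$ adjacent to $xy$
contain both $x$ and $y$. The missing inequalities are
\begin{equation}\label{missing}
\delta(p_{v}) > 0 \ \text{ for } v \in f_{1} \setminus \{w,z\}, \qquad
\delta(p_{v}) < 0 \ \text{ for } v \in f_{2} \setminus \{w,z\}.
\end{equation}
By Lemma~\ref{polytope}, the cone of $f'$ is the cone over a strictly
convex polygon. Hence the plane spanned by $p_{w}$ and $p_{z}$ strictly
separates the two sets of vectors in \eqref{missing}. This remains true
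for configurations near $p$. Since $\delta$ vanishes on this plane, any
one of the inequalities \eqref{missing} implies all of them.

{\it Edge addition.\/} We have $r(G,p) \ge r(G',p')$, so $p$ is regular.
As $G$ has one more edge than $G'$, Lemma~\ref{maxwell} gives
$\dim S(G,p) = \dim S(G',p') + 1$. Thus $S(G,p)$ has an element with
$\delta \ne 0$. Adding a small multiple of it, with the appropriate sign,
to $m^{0}$ gives a strictly convex element.

{\it $1$-extension.\/} We may assume $x \in f_{1}$ and $y \in f_{2}$. Let
$g$ be the third face at $w$. It contains $x$, $w$ and $y$. It does not
contain $z$, because in $G'$ it meets $f'$ only in the edge $xy$.

First we check that $p$ is regular. Let $m \in S(G,p)$. The forms
$m_{f_{1}}$ and $m_{g}$ agree on $p_{x}$ and $p_{w}$, hence also on
$p_{y}$. Likewise $m_{f_{2}}$ and $m_{g}$ agree on $p_{x}$ and $p_{y}$.
So $\delta$ vanishes on the basis $p_{x}, p_{y}, p_{z}$. This shows
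$S(G,p) = S(G',p')$. Since $G$ has two more edges and one more vertex
than $G'$, we obtain $r(G,p) = r(G',p') + 2 = 2\vert V \vert - 3$.

Now let $p(t)$ arise from $p$ by replacing $p_{w}$ with
$p_{x} + p_{y} + tp_{z}$. For small $t$, the configuration $p(t)$ is
regular, and we can choose $m \in S(G,p(t))$ tending to $m^{0}$ as
$t \to 0$. Evaluating $m_{f_{2}}$ and $m_{g}$ on
$p_{x} + p_{y} + tp_{z}$ gives
$$ m_{f_{2}}(p_{x}) + m(y) + t\,m(z) \; = \; m(w) \; = \;
   m(x) + m(y) + t\,m_{g}(p_{z}) . $$
Therefore
$$ \delta(p_{x}) = m(x) - m_{f_{2}}(p_{x})
   = t\,\bigl(m(z) - m_{g}(p_{z})\bigr) . $$
Since $z \notin g$, the last factor is positive for small $t$. Thus $m$
is strictly convex for small $t > 0$.
\end{proof}

\section{Fans without simplicial maximal cones}\label{sec:ford}

We now turn to Ford's conjecture. By Proposition~\ref{picard}, it asserts
that $\rho(G) = 0$ holds for the graph $G$ of a complete fan whenever no
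face of $G$ is a triangle. The difficulty is that $G$ may contain cycles
of length three which do not bound faces.

\begin{theorem}\label{ford}
Let $G$ be a polyhedral graph with $n$ vertices.
\begin{enumerate}
\item If $G$ has at most three cycles of length three, then
  $\rho(G) = 0$.
\item If no face of $G$ is a triangle and $\rho(G) > 0$, then
  $n \ge 13\rho(G) + 15$.
\end{enumerate}
Moreover, for every $\rho \ge 1$ there is a complete rational fan in
$\RR^{3}$ with $13\rho + 15$ rays and without simplicial maximal cones
whose graph $G$ satisfies $\rho(G) = \rho$.
\end{theorem}

Combining this with Proposition~\ref{picard}, we obtain:

\begin{corollary}
Ford's conjecture holds for all fans with at most $27$ rays. There is a
complete fan with $28$ rays and without simplicial maximal cones such
that every fan of the same type has a nonlinear support function.
\qed
\end{corollary}

A plane graph all of whose faces have even length is bipartite. So the
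first part of the theorem extends the example of the cube as follows:

\begin{corollary}
If every maximal cone of a complete fan in $\RR^{3}$ has an even number
of rays, then the general toric threefold of this type has trivial Picard
group. \qed
\end{corollary}

For the proof of the theorem we have to know how many vertices are needed
to fill a triangle.

\begin{lemma}\label{six}
Let $G$ be a polyhedral graph none of whose faces is a triangle. Then
every triangle bounded by a cycle of $G$ contains at least six vertices
of $G$.
\end{lemma}

\begin{proof}
It suffices to treat a triangle $D$ which is minimal with respect to
inclusion. Suppose that it contains $k$ vertices and the interiors of $e$
edges. Since $D$ is not a face, we have $k \ge 1$. Let $b$ be the number
of these edges with an end on the boundary of $D$. By $3$-connectedness,
$b \ge 3$.

By Euler's formula, $D$ contains $e-k+1$ faces. Their lengths are at
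least four and add up to the odd number $2e+3$. Hence
$2e+3 \ge 4(e-k+1)+1$, that is, $e \le 2k-1$. Adding the degrees of the
vertices in $D$, we get
$$ 3k \; \le \; 2e - b \; \le \; 4k-5 . $$
Thus $k \ge 5$. Assume $k = 5$. Then $e = 9$ and $b = 3$, and all five
vertices have degree three. They span a subgraph with six edges. By
minimality of $D$, this subgraph has no cycle of length three. So it is
the complete bipartite graph $K_{2,3}$, by the equality case of Mantel's
theorem. Each of its three vertices of degree two is joined to the
boundary of $D$. Contracting this boundary to a point, we find $K_{3,3}$
as a minor of the planar graph $G$, a contradiction.
\end{proof}

The bound of the lemma is attained by a subdivision into convex polygons:

\begin{example}\label{filling}
Consider the following points of the plane:
$$
\begin{array}{lll}
a = (0,12), & b = (-12,0), & c = (12,0), \\
s_{1} = (-2,7), & s_{2} = (2,7), & s_{3} = (0,5), \\
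s_{4} = (0,3), & s_{5} = (-5,2), & s_{6} = (5,2).
\end{array}
$$
The triangle $abc$ is subdivided, face to face, by the strictly convex
polygons
$$ a\,b\,s_{5}s_{1}, \quad a\,s_{1}s_{3}s_{2}, \quad a\,s_{2}s_{6}\,c,
   \quad s_{1}s_{5}s_{4}s_{3}, \quad s_{2}s_{3}s_{4}s_{6}, \quad
   b\,c\,s_{6}s_{4}s_{5} . $$
These are five quadrilaterals and one pentagon, and the sides of $abc$
are not subdivided.
\end{example}

\begin{proof}[Proof of Theorem~\ref{ford}]
Suppose $\rho(G) > 0$, and let $H$ be the union of the clusters of $G$.
By Proposition~\ref{triangles}, the graph $H$ has at least
$2\rho(G)+2 \ge 4$ triangular faces. Their boundary cycles are distinct,
since $H$ has more than three vertices. This proves~(1).

Under the assumption of (2), each of these faces of $H$ contains six
vertices of $G$ by Lemma~\ref{six}. Counting also the vertices of $H$, we
get
$$ n \; \ge \; \rho(G) + 3 + 6\,(2\rho(G)+2) \; = \; 13\rho(G) + 15 . $$

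Finally, let $\rho \ge 1$ be given. Choose a complete simplicial rational
fan with $\rho+3$ rays, for instance by blowing up $\rho-1$ fixed points
successively, starting from $\PP^{3}$. It has $2\rho+2$ maximal cones,
and its graph $G_{0}$ satisfies $\rho(G_{0}) = \rho$. For each maximal
cone, map $a,b,c$ affinely to its three primitive generators, and replace
the cone with the cones over the polygons of Example~\ref{filling}.

The two-dimensional cones of the original fan are not subdivided. Hence
the result is a complete rational fan. It has $13\rho+15$ rays and no
simplicial maximal cone. Its graph $G$ contains $G_{0}$, so
$\rho(G) \ge \rho$. By~(2), equality holds.
\end{proof}

\section{Projectivity and divisoriality}\label{sec:proj}

In this section we prove Theorem~B. Throughout, $G = (V,E)$ is a
polyhedral graph.

\begin{theorem}\label{projective}
The following statements are equivalent:
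\begin{enumerate}
\item $G$ is redundantly rigid.
\item There is a nonempty open subset $U \subset R(G)$ such that $X(p)$
  is projective for every rational $p \in U$.
\item $X(p)$ is divisorial for some general rational realization $p$ of
  $G$.
\end{enumerate}
\end{theorem}

In view of Propositions~\ref{picard} and~\ref{triangles}, this has the
following numerical consequence:

\begin{corollary}
Let $p$ be a general rational realization such that $X(p)$ is divisorial.
Then $b_{3}(X(p)) = 0$, the Picard number is
$\rho = \vert E \vert - 2\vert V \vert + 3 \ge 1$, and $\Delta(p)$ has at
least $2\rho+2$ simplicial maximal cones. In particular, a general
complete toric threefold with at most three simplicial maximal cones is
not divisorial, and hence not projective. \qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{projective}]
Statement (1) implies (2) by Proposition~\ref{lift} and
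Lemma~\ref{polytope}. Statement (2) implies (3), because $U$ contains
general rational points and projective varieties are divisorial. If (1)
fails, then (3) fails by Proposition~\ref{coincide} and
Lemma~\ref{notdivisorial}.
\end{proof}

The same condition, applied to subgraphs, decides whether there are any
nonconstant maps to divisorial varieties.

\begin{theorem}\label{maps}
The following statements are equivalent:
\begin{enumerate}
\item $G$ has a $3$-connected redundantly rigid subgraph.
\item There is a nonempty open subset $U \subset R(G)$ such that, for
  every rational $p \in U$, there is a birational toric morphism from
  $X(p)$ onto a projective toric threefold.
\item For some general rational realization $p$ of $G$, there is a
  nonconstant morphism from $X(p)$ to a divisorial variety.
\end{enumerate}
\end{theorem}

The proof uses two known results. The first is Tutte's theorem on convex
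drawings \cite{Tu}, see also \cite{Th}. Consider a $2$-connected graph
drawn in a closed disc, and suppose that the boundary of the disc is a
cycle $C$ of the graph. Assume that every inner vertex is joined to $C$
by three paths which meet only in this vertex. Then every drawing of $C$
as a strictly convex polygon extends to a drawing of the graph, with the
same faces, in which all faces are strictly convex polygons.

The second is the decomposition lemma of A'Campo-Neuen and Hausen
\cite[Section~5]{AH}. For any morphism $\varphi \colon X \to Y$ from a
toric variety to a divisorial variety, there is a dominant toric morphism
$\psi \colon X \to X'$ to a divisorial toric variety such that $\varphi$
is the composition of $\psi$ and a morphism defined on an open
neighbourhood of $\psi(X)$.

\begin{proof}[Proof of Theorem~\ref{maps}]
Let $H$ be a subgraph as in (1). It is polyhedral. By
Theorem~\ref{projective}, there is a nonempty open set
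$U_{H} \subset R(H)$ whose rational points give projective varieties. Let
$U$ be the set of all $p \in R(G)$ whose restriction $p_{H}$ to the
vertices of $H$ lies in $U_{H}$. This set is open.

To see that $U$ is nonempty, start with any point of $U_{H}$. A plane
section of a maximal cone of its fan is a strictly convex polygon. Since
$G$ is $3$-connected, the part of $G$ in the corresponding closed face of
$H$ satisfies the assumptions of Tutte's theorem. So we can draw it in
this polygon with strictly convex faces. Doing so for all maximal cones
gives a point of $U$.

For $p \in U$, every two-dimensional cone of $\Delta(p_{H})$ belongs to
$\Delta(p)$. Hence $\Delta(p)$ refines $\Delta(p_{H})$, and (2) follows.
Clearly (2) implies (3).

Now assume (3). The decomposition lemma gives a dominant toric morphism
$X(p) \to X'$ to a divisorial toric variety of dimension $k \ge 1$. Since
$X(p)$ is complete, so is $X'$. The morphism comes from a surjective
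linear map $F \colon \RR^{3} \to \RR^{k}$ which sends the cones of
$\Delta(p)$ into cones of the fan $\Delta'$ of $X'$. The inverse image
under $F$ of a cone of $\Delta'$ meets each cone of $\Delta(p)$ in a
face. So it is a union of cones of $\Delta(p)$.

In particular, this applies to the kernel of $F$. As any three of the
$p_{v}$ are linearly independent, neither a line nor a plane is a union
of cones of $\Delta(p)$. Thus $F$ is bijective, and we may regard
$\Delta(p)$ as a refinement of $\Delta'$. For the same reason, no
two-dimensional cone of $\Delta'$ is subdivided. Hence the graph $H$ of
$\Delta'$ is a subgraph of $G$, and $\Delta' = \Delta(p_{H})$.

As the graph of a complete fan, $H$ is $3$-connected. The realization
$p_{H}$ is general and rational, and $X'$ is divisorial. So $H$ is
redundantly rigid by Theorem~\ref{projective}.
\end{proof}

The fans constructed in the proof of Theorem~\ref{ford} satisfy the
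conditions of Theorem~\ref{maps} but not those of
Theorem~\ref{projective}. The next example shows that a positive general
Picard number is not enough for Theorem~\ref{maps}.

\begin{example}
Let $H$ be the graph with vertices $u,v,a,b,c,d$ whose edges are $ab$,
$cd$ and the eight edges joining $u$ and $v$ to $a,b,c,d$. It is a
circuit, and it is disconnected by removing $u$ and $v$. Draw $H$ such
that the cycle $ubvc$ bounds a face. Inside this face, draw a cycle
$u'b'v'c'$ and the edges $uu'$, $bb'$, $vv'$, $cc'$. The result is a
polyhedral graph $G$ with ten vertices.

The four new vertices have degree three. So a circuit $C$ containing one
of them would contain all eight new edges. Deleting the four vertices
from $C$ would leave a proper subgraph with $k$ vertices and $2k-2$ edges
for some $k \ge 4$, which is impossible. Thus $H$ is the only circuit of
$G$, and hence the only redundantly rigid subgraph. Consequently, a
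general toric threefold of this type has Picard number one, but all its
morphisms to divisorial varieties are constant.
\end{example}

\section{An open problem}\label{sec:problem}

We have only considered rays in general position. By
Proposition~\ref{picard}, the Picard number takes its smallest value
$\rho(G)$ there. For simplicial fans this is the only value. On the other
hand, every graph with $\rho(G) = 0$ has special realizations with larger
Picard number, namely the projective ones. We do not know a criterion
that separates these two kinds of behaviour.

\begin{problem}
Given a polyhedral graph $G$, determine the set of Picard numbers of the
threefolds $X(p)$, where $p$ runs through all rational realizations of
$G$. In particular, for which graphs does this set have just one element?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AH} A.~A'Campo-Neuen, J.~Hausen: Quotients of divisorial toric
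varieties. Michigan Math. J. 50 (2002), 101--123.

\bibitem{Bo} M.~Borelli: Divisorial varieties. Pacific J. Math. 13
(1963), 375--388.

\bibitem{Co} R.~Connelly: Generic global rigidity. Discrete Comput. Geom.
33 (2005), 549--563.

\bibitem{CW} H.~Crapo, W.~Whiteley: Plane self stresses and projected
polyhedra I: The basic pattern. Structural Topology 20 (1993), 55--78.

\bibitem{Ei} M.~Eikelberg: The Picard group of a compact toric variety.
Results Math. 22 (1992), 509--527.

\bibitem{Fo} T.~J.~Ford: Topological invariants of a fan associated to a
toric variety. Comm. Algebra 23 (1995), 4031--4045;
arXiv:alg-geom/9505025.

\bibitem{Fu} W.~Fulton: Introduction to Toric Varieties. Annals of
Mathematics Studies 131, Princeton University Press, 1993.

\bibitem{JJ} B.~Jackson, T.~Jord\'an: Connected rigidity matroids and
unique realizations of graphs. J. Combin. Theory Ser. B 94 (2005), 1--29.

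\bibitem{La} G.~Laman: On graphs and rigidity of plane skeletal
structures. J. Engrg. Math. 4 (1970), 331--340.

\bibitem{Ma} J.~C.~Maxwell: On reciprocal figures and diagrams of forces.
Philos. Mag. (4) 27 (1864), 250--261.

\bibitem{Mc} M.~McConnell: The rational homology of toric varieties is
not a combinatorial invariant. Proc. Amer. Math. Soc. 105 (1989),
986--991.

\bibitem{PG} H.~Pollaczek-Geiringer: \"Uber die Gliederung ebener
Fachwerke. Z. Angew. Math. Mech. 7 (1927), 58--72.

\bibitem{Th} C.~Thomassen: Plane representations of graphs. In: Progress
in Graph Theory, Academic Press, 1984, 43--69.

\bibitem{Tu} W.~T.~Tutte: Convex representations of graphs. Proc. London
Math. Soc. (3) 10 (1960), 304--320.

\bibitem{Wh} W.~Whiteley: A matroid on hypergraphs, with applications in
scene analysis and geometry. Discrete Comput. Geom. 4 (1989), 75--95.

\end{thebibliography}

\end{document}
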